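\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pp}{\overline{\pi}_0^{\rm p}}

\begin{document}

\title[A reproducing kernel for virtual vectors]{A reproducing kernel for virtual vectors fixed by a discrete group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an almost normal subgroup of $G$, and let $\pi_0$ be contained in a unitary representation of $G$ with a $\Gamma$-wandering, generating subspace $L$. A theorem of R\u adulescu expresses the Hecke operators on the virtual invariant vectors of $\pi_0$ as block matrices, whose entries are sums over cosets of the operators $P_L\pi_0(\theta)P_L$. We give a short proof. The coset sums form a reproducing kernel, which yields at once the Hilbert spaces, the unitary action of $G$ and the block matrices. Four of the seven original hypotheses are not needed.

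Like the original proof, ours multiplies two coset sums term by term. We show that the theorem is equivalent to the validity of this step, and that it can fail when the sums converge only unconditionally.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $G$ is a countable group and $\Gamma$ is a subgroup. For $\Lambda\subseteq\Gamma$ and $\sigma\in G$ put $\Lambda_\sigma=\Lambda\cap\sigma\Lambda\sigma^{-1}$, and let $\cS$ be the family of finite intersections of the groups $\Gamma_\sigma$. We keep the standing assumptions of \cite{Ra}:
\[
[\Gamma:\Gamma_\sigma]=[\Gamma:\Gamma_{\sigma^{-1}}]<\infty\quad(\sigma\in G),
\qquad \bigcap_{\Lambda\in\cS}\Lambda=\{e\}.
\]
The Schlichting completion $\overline G$ (see \cite{Tz}) is a locally compact group in which $G$ is dense. The closures $\overline\Lambda$, $\Lambda\in\cS$, are compact open subgroups forming a neighbourhood basis of $e$, and $G/\Lambda=\overline G/\overline\Lambda$. We give $K=\overline\Gamma$ Haar measure $1$.

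\begin{defn}\label{data}
Let $\pi$ be a unitary representation of $G$ on $H$, and let $L$ be a closed subspace with $H=\bigoplus_{\gamma\in\Gamma}\pi(\gamma)L$. Let $P_0$ be the projection onto a closed $\pi(G)$-invariant subspace $H_0$. Put
\[
\pi_0(g)=\pi(g)P_0,\qquad F(g)=P_L\pi_0(g)P_L\in B(L),\qquad
\Phi(C)=\sum_{\theta\in C}F(\theta).
\]
We say that \emph{the coset sums can be multiplied} if
\begin{equation}\tag{M}\label{M}
\sum_{a,b\in\Gamma}|\langle F(ax)l,F(bg)l'\rangle|<\infty
\qquad(g,x\in G,\ l,l'\in L).
\end{equation}
\end{defn}

Condition \eqref{M} clearly holds if the series $\Phi(\Gamma g)$ converge absolutely in the Hilbert--Schmidt norm, or just in the operator norm.

The data $\pi,L,P_0$ are hypotheses (i) and (iii) of \cite[Definition 1]{Ra}. The other hypotheses made there are the following, for $\Lambda\in\cS$ and $g\in G$:
\begin{itemize}
\item[(ii)] the projections $\pi(g)P_L\pi(g)^{-1}$ commute with one another;
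\item[(iv)] $P_0P_L$ is of trace class;
\item[(v)] the series $\Phi(\Lambda g)$ converges in the Hilbert--Schmidt class;
\item[(vi)] $\Phi(\Lambda g)$ is of trace class, and $\sum_{\theta\in\Lambda g}\Tr F(\theta)$ converges absolutely to its trace;
\item[(vii)] the von Neumann dimension of $H_0$ over $\Gamma$ is finite and nonzero.
\end{itemize}

We recall the objects to be studied \cite[Definition 19, Proposition 20, Theorem 33]{Ra}. Given $\Lambda\in\cS$, we always write $\Gamma=\bigsqcup_{i=1}^m\Lambda s_i$. The space $H_0^\Lambda$ of \emph{virtual $\Lambda$-invariant vectors} consists of the formal sums
\[
v=\sum_{\lambda\in\Lambda}\pi_0(\lambda)h,\qquad h\in L^\Lambda=\bigoplus_i\pi(s_i)L .
\]
We identify such a sum with its coefficient function
\[
v:\Lambda\backslash G\to L,\qquad v(g)=\sum_{\lambda\in\Lambda}P_L\pi_0(g^{-1}\lambda)h .
\]
The scalar product, of Petersson type, is obtained by projecting onto $L^\Lambda$. The group $G$ acts on formal sums term by term. In terms of coefficient functions,
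\begin{equation}\label{defs}
\langle v,w\rangle=\frac1m\sum_{i=1}^m\langle v(s_i),w(s_i)\rangle,
\qquad (\pp(\sigma)v)(g)=v(\sigma^{-1}g).
\end{equation}
In \cite{Ra} two sums are identified when their values at the $s_i$ agree. By \eqref{ER} below, this is the same identification.

\begin{thm}\label{main}
In the setting of Definition \ref{data}, assume \eqref{M}.

{\rm(a)} The $H_0^\Lambda$ are Hilbert spaces, and $H_0^\Lambda\subseteq H_0^{\Lambda'}$ isometrically for $\Lambda'\subseteq\Lambda$. On the completion of their union, $\pp$ is a unitary representation of $G$, and it extends continuously to $\overline G$. Its space of $\Lambda$-fixed vectors is $H_0^\Lambda$.

{\rm(b)} For $\Lambda\in\cS$ there is an isometry $U:H_0^\Lambda\to\ell^2(\Lambda\backslash\Gamma)\otimes L=L^m$ such that, for all $\sigma\in G$, the Hecke operator
\[
T_{\Lambda\sigma\Lambda}=[\Lambda:\Lambda_\sigma]\,P_{H_0^\Lambda}\,\pp(\sigma)\,P_{H_0^\Lambda}
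\]
satisfies
\begin{equation}\label{matrix}
UT_{\Lambda\sigma\Lambda}U^*=\sum_{i,j}e_{ij}\otimes
\sum_{\theta\in s_i^{-1}\Lambda\sigma\Lambda s_j}P_L\pi_0(\theta)P_L .
\end{equation}
Here the $e_{ij}$ are matrix units. For $\sigma=e$, the right side is the projection onto the range of $U$.
\end{thm}

These are the conclusions of R\u adulescu's main theorem \cite[Theorem 2]{Ra}, together with the construction on which its statement rests. The trace and character formulae follow.

\begin{cor}\label{trace}
Assume also {\rm(iv)} and {\rm(vi)}, and put $\phi(g)=\Tr F(g)$. Then $H_0^\Lambda$ is finite dimensional and
\begin{equation}\label{tr}
\Tr T_{\Lambda\sigma\Lambda}=\sum_i\ \sum_{\theta\in s_i^{-1}\Lambda\sigma\Lambda s_i}\phi(\theta).
\end{equation}
For every locally constant, compactly supported function $f$ on $\overline G$,
\begin{equation}\label{char}
\Tr\pp(f)=\sum_{\theta\in G}\phi(\theta)\int_Kf(z\theta z^{-1})\,dz .
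\end{equation}
\end{cor}

The mode of convergence in (v) is not specified in \cite{Ra}, but the proof there multiplies two such series and regroups the terms \cite[Lemma 31]{Ra}. If (v) is read as absolute convergence, which justifies this, then Theorem \ref{main} contains the original theorem and dispenses with (ii), (iv), (vi) and (vii).

One could instead read (v) as unconditional convergence. Our proof then still applies in every case in which the conclusions are true, and this includes all weakly amenable groups $\Gamma$, such as the modular group (Proposition \ref{weak}). For general groups the statement is false under this reading.

\begin{prop}\label{counter}
There are $G,\Gamma,\pi,L,P_0$ satisfying the standing assumptions and {\rm(i)--(vii)}, with unconditional convergence in {\rm(v)}, for which $\Phi(\Gamma)$ is not a projection. Thus \eqref{matrix} fails for $\Lambda=\Gamma$ and $\sigma=e$.
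\end{prop}

\section{Outline of the paper}

The whole proof of Theorem \ref{main} is in Section \ref{construction}. Corollary \ref{trace} is derived in Section \ref{character}. Section \ref{unconditional} concerns only the meaning of (v), and is not used in these proofs.

The only earlier proof we know is that of \cite{Ra}, which develops \cite{Ra1}. It first constructs virtual vectors and Hecke operators for the ambient representation $\pi$. This requires a convergence theorem for the coset sums of $\pi$ and a dense invariant domain. The construction is then repeated for $\pi_0$. Unitarity is obtained by cutting one wandering subspace into pieces and reassembling another from them. Hypothesis (ii) enters at both stages.

We avoid these steps by using the kernel
\[
k_\Lambda(g,x)=\Phi(g^{-1}\Lambda x),\qquad g,x\in G.
\]
Its columns span $H_0^\Lambda$, and their scalar products are again values of the kernel. These values involve no coset representatives, so unitarity reduces to an equality of cosets.

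The product formula \eqref{product} for this kernel, and the identity \eqref{parseval} behind it, come from \cite{Ra1,Ra}, where they show that the coset sums represent the Hecke algebra. We prove them afresh. Our observation is that they also give the rest of the theorem. The method is modelled on Petersson's unfolding of Poincar\'e series \cite{Pe} and on the classical kernels of Hecke operators \cite{Za}. The resulting formula \eqref{gram} for the scalar product is known in another context as group averaging \cite{GM}.

In the motivating example of \cite{Ra}, condition \eqref{M} can be checked directly.

\begin{ex}
Let $G\subseteq{\rm PSL}(2,\mathbb R)$, let $\Gamma$ be a lattice with fundamental domain $D\subseteq\mathbb H$, and let $n>2$ be even. Take the weight $n$ action on $H=L^2(\mathbb H)$, normalized so that $|\pi(g)f|=|f|\circ g^{-1}$, with $L=L^2(D)$ and $P_0$ the Bergman projection. The kernel of $P_0$ has modulus $c_n\cosh(d(z,w)/2)^{-n}$, which is integrable in each variable. By Schur's test, this modulus defines a bounded operator $B$ on $L^2(\Gamma\backslash\mathbb H)$.

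The function $f=\sum_{a\in\Gamma}|\pi(ax)l|$ lies in $L^2(\Gamma\backslash\mathbb H)$, since $xD$ meets each $\Gamma$-orbit at most $[\Gamma:\Gamma_x]$ times. Hence $\sum_a|F(ax)l|\le Bf$ is square integrable on $D$, and \eqref{M} follows from the Cauchy--Schwarz inequality.
\end{ex}

\section{Construction of the representation $\pp$ and of the Hecke operators}\label{construction}

\begin{lemma}\label{kernel}
Assume \eqref{M}. The series $k_\Lambda(g,x)$ converge unconditionally in the weak operator topology, $k_\Lambda(g,x)^*=k_\Lambda(x,g)$, and
\begin{equation}\label{product}
k_\Lambda(g,x)=\sum_{i=1}^m k_\Lambda(g,s_i)\,k_\Lambda(s_i,x)\qquad(g,x\in G).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{\gamma\in\Gamma}\pi(\gamma)^*P_L\pi(\gamma)=1$, we have, for $l,l'\in L$,
\begin{equation}\label{parseval}
\langle F(g^{-1}x)l,l'\rangle=\langle\pi_0(x)l,\pi_0(g)l'\rangle
=\sum_{\gamma\in\Gamma}\langle F(\gamma x)l,F(\gamma g)l'\rangle .
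\end{equation}
Replace $x$ by $\lambda x$ and sum over $\lambda\in\Lambda$. Writing $\gamma=s_i^{-1}b$ with $b\in\Lambda$, and $a=b\lambda$, we get
\[
\sum_{\lambda\in\Lambda}\langle F(g^{-1}\lambda x)l,l'\rangle
=\sum_i\sum_{a,b\in\Lambda}\langle F(s_i^{-1}ax)l,F(s_i^{-1}bg)l'\rangle .
\]
The right side converges absolutely by \eqref{M}, hence so does the left side. By uniform boundedness, every $k_\Lambda(g,x)$ is therefore a bounded operator. Its adjoint is $k_\Lambda(x,g)$, because $F(\theta)^*=F(\theta^{-1})$. Summing on the right first over $a$ and then over $b$ gives $\sum_i\langle k_\Lambda(s_i,x)l,k_\Lambda(s_i,g)l'\rangle$, which proves \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only the conclusions of Lemma \ref{kernel}.

\emph{The Hilbert spaces.} Define $E:L^m\to H_0^\Lambda$ and $R:H_0^\Lambda\to L^m$ by
\[
E(l_1,\dots,l_m)=\sum_jk_\Lambda(\cdot,s_j)l_j,\qquad Rv=(v(s_1),\dots,v(s_m)).
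\]
The first expression is the coefficient function for $h=\sum_j\pi(s_j)l_j$, so $E$ is onto. Formula \eqref{product} says that every column $k_\Lambda(\cdot,x)l$ belongs to $H_0^\Lambda$, and that
\begin{equation}\label{ER}
ER=1 .
\end{equation}
Hence the self-adjoint matrix $Q=RE=(k_\Lambda(s_i,s_j))_{i,j}$ is a projection, with the same range as $R$. So $H_0^\Lambda$ is a Hilbert space, and $U=m^{-1/2}R$ is an isometry onto $QL^m$. From $UU^*=RE$ we get $U^*=m^{1/2}E$. Formula \eqref{product} also gives
\begin{equation}\label{gram}
\langle k_\Lambda(\cdot,x)l,\,k_\Lambda(\cdot,y)l'\rangle
=\frac1{[\Gamma:\Lambda]}\langle\Phi(y^{-1}\Lambda x)l,l'\rangle .
\end{equation}
If $\Lambda'\subseteq\Lambda$, then $k_\Lambda(\cdot,x)=\sum_{r\in\Lambda'\backslash\Lambda}k_{\Lambda'}(\cdot,rx)$, so $H_0^\Lambda\subseteq H_0^{\Lambda'}$. The inclusion is isometric because the scalar product \eqref{defs} is an average.

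\emph{The action of $G$.} Fix $\sigma\in G$. Any two virtual vectors lie in some $H_0^\Lambda$ with $\Lambda\subseteq\Gamma_{\sigma^{-1}}$. The group $\sigma\Lambda\sigma^{-1}$ then belongs to $\cS$, and its index in $\Gamma$ is $[\Gamma:\Gamma_\sigma][\Gamma_{\sigma^{-1}}:\Lambda]=[\Gamma:\Lambda]$. By definition,
\[
\pp(\sigma)\,k_\Lambda(\cdot,x)l=k_{\sigma\Lambda\sigma^{-1}}(\cdot,\sigma x)l .
\]
The right side of \eqref{gram} does not change when $(\Lambda,x,y)$ is replaced by $(\sigma\Lambda\sigma^{-1},\sigma x,\sigma y)$. Thus left translation preserves $\bigcup_\Lambda H_0^\Lambda$ and its scalar product, and $\pp$ is a unitary representation. It extends continuously to $\overline G$, since the orbit map of a vector in $H_0^\Lambda$ factors through $G/\Lambda=\overline G/\overline\Lambda$.

Now let $\Lambda\in\cS$ be arbitrary. The projection onto the $\Lambda$-fixed vectors sends a vector with finite $\Lambda$-orbit to the average of that orbit. For $\Lambda'\subseteq\Lambda$ it therefore sends $k_{\Lambda'}(\cdot,x)l$ to $[\Lambda:\Lambda']^{-1}k_\Lambda(\cdot,x)l$. So its range is $H_0^\Lambda$. This proves (a).

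\emph{The Hecke operators.} If $v\in H_0^\Lambda$, then $\pp(\sigma)v$ is fixed by $\Lambda_\sigma$. Averaging gives
\begin{equation}\label{hecke}
T_{\Lambda\sigma\Lambda}v=\sum_{r\in\Lambda/\Lambda_\sigma}\pp(r\sigma)v .
\end{equation}
Take $v=k_\Lambda(\cdot,s_j)l$ and evaluate at $s_i$. Since $\Lambda\sigma\Lambda=\bigsqcup_r r\sigma\Lambda$, the result is $\Phi(s_i^{-1}\Lambda\sigma\Lambda s_j)l$. Hence $UT_{\Lambda\sigma\Lambda}U^*=RT_{\Lambda\sigma\Lambda}E$ is the matrix \eqref{matrix}.
\end{proof}

\section{The values of the character of $\pp$}\label{character}

\begin{proof}[Proof of Corollary \ref{trace}]
Each set $s_i^{-1}\Lambda\sigma\Lambda s_j$ is a finite disjoint union of right cosets of $s_i^{-1}\Lambda s_i\in\cS$. By (vi), the matrix \eqref{matrix} is of trace class, and its trace is given by \eqref{tr}. In particular the projection $Q$ has finite rank.

By linearity, it suffices to prove \eqref{char} when $f$ is the characteristic function of $\overline\Lambda\sigma\overline\Lambda$. This set has measure $[\Lambda:\Lambda_\sigma]/m$, so $\pp(f)=T_{\Lambda\sigma\Lambda}/m$. On the other hand,
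\[
\int_Kf(z\theta z^{-1})\,dz=\frac1m\sum_if(s_i\theta s_i^{-1}).
\]
Thus \eqref{char} is \eqref{tr} divided by $m$.
\end{proof}

The integral in \eqref{char} is constant on $\Gamma$-conjugacy classes. So the character of $\pp$ is determined by the sums of $\phi$ over these classes. If $g$ has trivial centralizer in $\Gamma$, its class sum is $\sum_{\gamma\in\Gamma}\Tr(P_{\pi(\gamma)L}\pi_0(g))$, which is the expression for the character of $\pi_0$ in \cite[Lemma 5]{Ra}.

\begin{rem}
In \cite{Ra} the value of the character at $\sigma$ is computed as the limit of $\Tr(P_{H_0^\Lambda}\pp(\sigma)P_{H_0^\Lambda})$ as $\Lambda\downarrow\{e\}$. Dividing \eqref{tr} by $[\Lambda:\Lambda_\sigma]$ gives the first formula of \cite[Corollary 4]{Ra}, whenever this limit exists.

That corollary assumes a locally integrable character. Under (iv), (vi) and (vii), this forces $\Gamma$ to be finite. Indeed, let $\Lambda$ decrease to $\{e\}$ through normal subgroups of $\Gamma$. By \eqref{char}, the mass which the character gives to $\overline\Lambda$ is $\sum_{\theta\in\Lambda}\phi(\theta)$, and this tends to $\phi(e)>0$. For finite $\Gamma$, the second formula of that corollary is \eqref{tr} with $\Lambda=\{e\}$. For infinite $\Gamma$, formula \eqref{char} takes its place.
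\end{rem}

\section{The case when the coset sums converge only unconditionally}\label{unconditional}

Recall from \cite{CH} that $\Gamma$ is \emph{weakly amenable} if there are finitely supported functions $\psi_n\to1$ pointwise on $\Gamma$ such that entrywise multiplication by the matrices $(\psi_n(b^{-1}a))_{b,a}$ is uniformly bounded on $B(\ell^2(\Gamma))$. Lattices in ${\rm PSL}(2,\mathbb R)$ have this property.

\begin{prop}\label{weak}
In the setting of Definition \ref{data}, assume only that the series $\Phi(\Gamma g)$ converge unconditionally in the weak operator topology. Then the conclusions of Theorem \ref{main} hold if and only if \eqref{product} holds for all $\Lambda\in\cS$. This is the case if $\Gamma$ is weakly amenable.
\end{prop}

\begin{proof}
The kernels are defined, since $g^{-1}\Lambda x$ lies in finitely many right cosets of $\Gamma$. Section \ref{construction} shows that \eqref{product} is sufficient.

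Conversely, assume the conclusions of the theorem, and work at the level $\Lambda'=\Lambda\cap g^{-1}\Lambda g\cap x^{-1}\Lambda x$. Extend $T$ additively to finite unions of double cosets of $\Lambda'$. Formula \eqref{hecke}, which follows from (a), gives
\[
T_{g^{-1}\Lambda}\,T_{\Lambda x}=[\Lambda:\Lambda']\,T_{g^{-1}\Lambda x}.
\]
By \eqref{matrix}, the diagonal entry of this identity at the trivial coset is $[\Lambda:\Lambda']$ times \eqref{product}.

Now let $\Gamma$ be weakly amenable. The families $u_a=(F(s_i^{-1}ax)l)_i$ and $v_b=(F(s_i^{-1}bg)l')_i$, for $a,b\in\Lambda$, are weakly summable in $L^m$. So they define bounded operators $c_0(\Lambda)\to L^m$. By the little Grothendieck theorem \cite[\S5]{Pi}, every bounded operator from $c_0(\Lambda)$ to a Hilbert space is multiplication by a nonnegative element of $\ell^2(\Lambda)$, followed by a bounded operator on $\ell^2(\Lambda)$. Thus $u_a=w_aS\delta_a$ and $v_b=w'_bS'\delta_b$, with $w,w'\in\ell^2(\Lambda)$ and $S,S'$ bounded. Put $B=S'^*S$. By \eqref{parseval},
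\[
\sum_{\lambda\in\Lambda}\psi_n(\lambda)\langle F(g^{-1}\lambda x)l,l'\rangle
=\sum_{a,b\in\Lambda}\psi_n(b^{-1}a)B_{ba}w_aw'_b .
\]
The left side tends to $\langle k_\Lambda(g,x)l,l'\rangle$ by dominated convergence. The matrices $(\psi_n(b^{-1}a)B_{ba})$ are uniformly bounded and tend to $B$ entrywise, hence weakly. So the right side tends to $\langle Bw,w'\rangle=\langle\sum u_a,\sum v_b\rangle$. This is \eqref{product}.
\end{proof}

The counterexample is suggested by the failure of the approximation property for higher rank lattices, proved by Lafforgue and de la Salle \cite{LS}. We need a quantitative form of it. For this we adapt the products of averages over root subgroups used by Oppenheim \cite{Op} and by de Laat and de la Salle \cite{dLS}. Below, products of functions on a group are convolutions, $f^*(g)=\overline{f(g^{-1})}$, and $\varepsilon(f)=\sum_gf(g)$.

\begin{lemma}\label{ghost}
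Let $\Gamma={\rm SL}_3(\mathbb F_2[t])^{20}$. There are sequences of finite subgroups $N_k\subseteq\Gamma$, unitaries $u_k\in\C[N_k]$, numbers $c_k>0$, and finitely supported probability measures $\alpha_k,\beta_k$ on $\Gamma$, such that
\begin{gather*}
\|\alpha_k\|_2,\ \|\beta_k\|_2\le|N_k|^{-1/2},\qquad \sum_kc_k^{1/2}<1,\\
\sum_kc_k\,\beta_ku_k\alpha_k^*=0\ \text{ pointwise},\qquad \sum_kc_k\,\varepsilon(u_k)\ne0 .
\end{gather*}
\end{lemma}

\begin{proof}
Fix $n\ge1$. Let $p_{ij}(a)$ be the uniform probability measure on the group of elementary matrices $x_{ij}(f)$ with $\deg f\le an$. For distinct $i,j,k$ and $1\le a,c\le4$, put $X=p_{ij}(a)$, $Y=p_{jk}(c)$ and $Z_b=p_{ik}(b)$. The elements $x_{ik}(\cdot)$ commute with $x_{ij}(\cdot)$ and $x_{jk}(\cdot)$, and
\[
x_{ij}(f)x_{jk}(f')=x_{ik}(ff')x_{jk}(f')x_{ij}(f).
\]
Hence
\begin{equation}\label{flip}
XZ_bY=YZ_bX\qquad(b\ge a+c).
\end{equation}
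The supports of $X,Y,Z_{a+c}$ generate a group $N$ of order $2^{2(a+c)n+3}\le2^{19n}$. We claim that in $C^*(N)$, for integers $b,b'$,
\begin{equation}\label{move}
\|X(Z_b-Z_{b'})Y\|\le2^{-n/2}\qquad(1\le b<b'<a+c).
\end{equation}
In an irreducible representation of $N$, the element $x_{ik}(f)$ acts by a sign $\chi(f)$. The projection $Z_b-Z_{b'}$ vanishes unless there is a least $q$ with $\chi(t^q)=-1$, and $bn<q\le b'n$. In that case, view $\chi(ff')$ as an $\mathbb F_2$-bilinear form, for $\deg f\le an$ and $\deg f'\le cn$. Its matrix in the monomial bases has zeros before the $q$-th antidiagonal and ones on it. That antidiagonal has at least $n$ entries, so the rank is at least $n$. Now $Xx_{jk}(f')X=\chi(ff')Xx_{jk}(f')X$ for all $f$, so this operator vanishes for all but a proportion at most $2^{-n}$ of the $f'$. Hence $\|XY\|^2=\|XYX\|\le2^{-n}$, and \eqref{move} follows.

Write
\begin{align*}
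[a_1\dots a_6]&=p_{12}(a_1)p_{13}(a_2)p_{23}(a_3)p_{21}(a_4)p_{31}(a_5)p_{32}(a_6),\\
[a_1\dots a_6]'&=p_{23}(a_1)p_{13}(a_2)p_{12}(a_3)p_{32}(a_4)p_{31}(a_5)p_{21}(a_6).
\end{align*}
Any three consecutive factors have the form $XZ_bY$ or $YZ_bX$. Consider the chain
\begin{align*}
[121121]&\to[122121]\to[122321]\to[124321]\to[124421]\\
&\to[144421]\to[144441]\to[142441]\to[142241]\\
&=[241142]'\to[242142]'\to[242242]'=[242242].
\end{align*}
The equalities come from \eqref{flip}. Each arrow changes one factor, as in \eqref{move} or its adjoint. The last word is the first one with $2n$ in place of $n$. Every word is a product of two probability measures of $\ell^2$-norm at most $2^{-n/2}$.

Start with $n=1$ and $\mu_0=[121121]^{\otimes20}$. Run through the chain in each of the $20$ coordinates in turn, and repeat for $n=2,4,8,\dots$. This gives probability measures $\mu_r$ on $\Gamma$ tending to $0$ pointwise, with $200$ steps for each $n$. Each step has the form
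\[
\mu_r-\mu_{r-1}=\beta\kappa\alpha^*,\qquad \kappa\in\C[N],\quad\|\kappa\|\le2^{-n/2},\quad\varepsilon(\kappa)=0,
\]
where $\alpha,\beta$ are probability measures. By splitting each of the $19$ unchanged words between $\beta$ and $\alpha^*$, we arrange that $\|\alpha\|_2,\|\beta\|_2\le2^{-19n/2}\le|N|^{-1/2}$.

In a finite dimensional $C^*$-algebra, every contraction is the mean of two unitaries. Apply this to $2^{n/2}\kappa$ in each term of $\mu_0+\sum_r(\mu_r-\mu_{r-1})=0$. For the first term take $N=\{e\}$, $u=\alpha=1$ and $\beta=\mu_0$. We obtain a series of the required form, with $\sum c_k^{1/2}<\infty$ and $\sum c_k\varepsilon(u_k)=1$. It remains to multiply all $c_k$ by a small constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
We use the objects of Lemma \ref{ghost}. Let $L$ have orthonormal basis $e',e'',e_{k,h}$ $(h\in N_k)$, and let $\pi$ be the action of $\Gamma$ by left translation on $H=\ell^2(\Gamma)\otimes L$. Put $d_k=(c_k/|N_k|)^{1/2}$ and
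\begin{align*}
x&=\Big(1-\sum_kc_k\alpha_k\alpha_k^*\Big)^{1/2}\otimes e'+\sum_{k,h}d_k\,\alpha_kh\otimes e_{k,h},\\
y&=\Big(1-\sum_kc_k\beta_k\beta_k^*\Big)^{1/2}\otimes e''+\sum_{k,h}d_k\,\beta_ku_kh\otimes e_{k,h}.
\end{align*}
The square roots are given by the binomial series in $\ell^1(\Gamma)$. Denote the basis of $L$ by $(e_j)$ and the components of $x,y$ by $x_j,y_j$. Then $\langle y,\pi(g)x\rangle=\sum_j(y_jx_j^*)(g)$, and pointwise
\[
\sum_jx_jx_j^*=\sum_jy_jy_j^*=\delta_e,\qquad\sum_jy_jx_j^*=0 .
\]
So the translates of $x$ and $y$ form an orthonormal system. Let $P_x,P_y$ be the projections onto the closed spans of the two orbits, and put $P_0=P_x+P_y$. Conditions (i), (ii), (iii) and (vii) are clear; the dimension is $2$.

By the lemma,
\begin{equation}\label{bounds}
\sum_j\|x_j\|_2<\infty,\qquad\sum_j\|x_j\|_1^2<\infty .
\end{equation}
A unitary change of the basis $(e_{k,h})_h$, for each $k$, removes $u_k$ from the formula for $y$. In the new basis $y$ also satisfies \eqref{bounds}. It therefore suffices to deduce (iv)--(vi) for $P_x$ from \eqref{bounds}.

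Since $\|P_x(\delta_e\otimes e_j)\|=\|x_j\|_2$, the first bound gives (iv). The operator $F_x(g)=P_L\pi(g)P_xP_L$ has entries
\[
F_x(g)_{ij}=\sum_{a\in\Gamma}x_i(ag^{-1})\overline{x_j(a)},
\qquad\text{so}\qquad\sum_g|F_x(g)_{ij}|\le\|x_i\|_1\|x_j\|_1 .
\]
By the second bound and dominated convergence, $\sum_gF_x(g)$ converges unconditionally in the Hilbert--Schmidt norm. This gives (v). For $\Lambda$ of finite index, the sum over $\Lambda s$ has entries $\sum_{A\in\Gamma/\Lambda}x_i(A)\overline{x_j(As)}$, where $x_i(A)=\sum_{a\in A}x_i(a)$. So it has finite rank. As $\sum_{j,g}|F_x(g)_{jj}|<\infty$, condition (vi) follows.

The case $\Lambda=\Gamma$ shows that $\Phi(\Gamma)$ is the sum of the rank one projections onto the unit vectors $\xi=(\varepsilon(x_j))_j$ and $\eta=(\varepsilon(y_j))_j$. Since $\langle\eta,\xi\rangle=\sum_kc_k\varepsilon(u_k)\neq0$, it is not a projection.

It remains to choose $G$ so that the standing assumptions hold. Let $\Gamma(t^r)$ be the kernel of reduction modulo $t^r$. Put $W=\bigoplus_r\mathbb F_2[\Gamma/\Gamma(t^r)]$ and $G=W\rtimes\Gamma$. For $\sigma=w\gamma$, the group $\Gamma_\sigma$ is the stabilizer of $w$, and $\Gamma_{\sigma^{-1}}=\gamma^{-1}\Gamma_\sigma\gamma$. These stabilizers have finite index and trivial intersection. Extend $\pi$ to $G$ by letting $W$ act trivially. Each coset $\Lambda g$ maps bijectively onto a coset in $\Gamma$, so (i)--(vii) persist.
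\end{proof}

\end{document}
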